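# Exact solitons, umklapp states, and the slowest modes of the non-Hermitian Burgers spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest damping rate at given momentum $k$ in the totally asymmetric spin-1/2 chain, the lattice Hamiltonian of the noisy Burgers equation. The quasi-classical soliton with $\omega\propto k^{3/2}$ is proved to be an exact branch of eigenvalues, but not the lowest one. On a ring of $L$ sites the lowest rate is proportional to $k^{5/4}L^{-1/4}$, with an explicit coefficient, and this law repeats around umklapp momenta. Its maximum over the Brillouin zone is of order $L^{-1/4}$ at rational filling and $L^{-3/7}$ at badly approximable filling.

---

The slope $u$ of a one-dimensional interface growing by the Kardar-Parisi-Zhang (KPZ) mechanism [1] obeys the noisy Burgers equation

$$\partial_t u=\nu\,\partial_x^2u+\lambda u\,\partial_xu+\partial_x\eta ,\tag{1}$$

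with white noise $\eta$. Galilean invariance and the Gaussian stationary state fix the dynamical exponent at $3/2$ [2]. It is tempting to read this exponent as the dispersion law of a quasi-particle.

The reading can be tested on the spin chain [3]

$$H=-\sum_{j=1}^L\Big[\vec S_j\cdot\vec S_{j+1}-\tfrac14+i\epsilon\,(\vec S_j\times\vec S_{j+1})^z\Big],\tag{2}$$

which is minus the generator of an exclusion process with hopping rates $(1\pm\epsilon)/2$. Fogedby, Eriksson and Mikheev [4] related its continuum limit to (1); a proof for weak asymmetry was given in [5]. They found classical kink pairs with $E\propto(\pm ik)^{3/2}$ and proposed them as the elementary excitations, meaning the lowest states of momentum $k$. The soliton picture was developed further in [6].

For $\epsilon=\pm1$ the Bethe equations decouple. They give a gap of order $L^{-3/2}$ [3,7], a result extended to other $\epsilon$ in [8]. The closest precursors of the present work are two papers by Prolhac. In [9] he found the macroscopic edge of the spectrum, with its exponent $5/3$. In [10] he computed the limiting eigenvalue of each fixed particle-hole pattern and studied its growth for large patterns. We use his labelling, and we claim no priority for the powers $5/4$, $3/2$ and $5/3$ as properties of individual patterns. Those calculations assume which Bethe solutions lie low in the spectrum. The rigorous results on the relaxation scale [11,12] concern height distributions and mixing times. To our knowledge the lowest eigenvalue at prescribed momentum has not been determined. At finite $k$ this requires control of all eigenvalues, including patterns that grow with $L$.

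In this Letter we solve that problem for $\epsilon=\pm1$. Let there be $N$ particles, and put

$$\rho=N/L\in[\delta,1-\delta],\qquad \bar\rho=1-\rho,\qquad \chi=\rho\bar\rho .$$

Let $\gamma(k)$ be the least real part of an eigenvalue of $H$ in the sector where the unit translation equals $e^{ik}$. Write $\|k\|=\mathrm{dist}(k,2\pi\mathbb Z)$ and

$$M(k;c_1,c_2)=\min_{m\in\mathbb Z}\Big[c_1\sqrt\chi\,L^{-1/4}\|k-2\pi\rho m\|^{5/4}+c_2L^{-2/3}|m|^{5/3}\Big].\tag{3}$$

Our main result is the following. *For each $\beta\in(0,1)$ there are $n_0,c_-,c_+>0$, depending only on $\beta$ and $\delta$, such that whenever $L\|k\|\ge n_0$,*

$$M\big(k;(1-\beta)c_*,c_-\big)\le\gamma(k)\le M\big(k;(1+\beta)c_*,c_+\big),\qquad c_*=\frac{32}{15}\Big(\frac{2\pi}{27}\Big)^{1/4}.\tag{4}$$

At a fixed filling $\rho=p/q$ in lowest terms, let $d(k)$ be the distance from $k$ to $(2\pi/q)\mathbb Z$. Then (4) gives

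$$\gamma(k)=(1+o(1))\,c_*\sqrt\chi\;d(k)^{5/4}L^{-1/4}\qquad\text{for }d(k)\gg L^{-1/3}.\tag{5}$$

At any filling the same law holds, with $d(k)=\|k\|$, for $L^{-1}\ll\|k\|\ll L^{-1/3}$. If instead $|N-\rho_0L|\le1$ with $\rho_0$ badly approximable, we obtain

$$\max_{L\|k\|\ge n_0}\gamma(k)\asymp L^{-3/7}.\tag{6}$$

Our second result identifies the soliton. *If $n=kL/2\pi$ is a sufficiently large integer and $0<k\le(\pi-\delta)\bar\rho$, then sector $k$ contains an eigenvalue*

$$E=\mathcal E(k)+O(k^{5/6}L^{-2/3}),\qquad \mathcal E(k)=\bar\rho-z_k+\bar\rho\log(z_k/\bar\rho)-i\bar\rho k .\tag{7}$$

Here $z_k$ is the solution of $(z/\bar\rho)^{\bar\rho}((1-z)/\rho)^\rho=e^{ik}$ in the upper half-plane. For small $k$,

$$\mathcal E(k)=-i(1-2\rho)k+\tfrac23\sqrt{2\chi}\,e^{i\pi/4}k^{3/2}+O(k^2).\tag{8}$$

Logarithms and powers are principal throughout. The constants $c,C>0$ depend only on $\delta$ unless indicated. Since $H$ is a real matrix, $\gamma(-k)=\gamma(k)$.

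We begin with the Bethe ansatz. Its completeness has been studied algebraically in [13], and we include a short proof of the form needed here. A configuration is a sequence $x_1<\dots<x_N<x_1+L$, identified with $(x_2,\dots,x_N,x_1+L)$. For $\mu\neq0$ let $H(\mu)f$ be the sum of $f(x)-\mu f(x+e_i)$ over the allowed jumps, so that $H=H(1)$. Put $g(z)=z^{L-N}(z-1)^N$. The Bethe equations for $z_1,\dots,z_N,Y$ are

$$\begin{gathered}\prod_j(z-z_j)\ \text{ divides }\ g(z)-Y,\\ Y\prod_jz_j=(-1)^{N-1}\mu^L\prod_j(z_j-1),\qquad\prod_jz_j=\mu^Ne^{ik},\end{gathered}\tag{9}$$

and the energy is $E=\sum_j(1-z_j)$.

A solution with distinct roots and $Y\ne0$ gives the eigenvector

$$f(x)=\det\big[(z_j/\mu)^{x_i}(1-1/z_j)^i\big]_{i,j}.$$

Indeed, for a forbidden jump $f(x)-\mu f(x+e_i)$ is a determinant with two proportional rows, and (9) supplies periodicity and the momentum. At $x_i=i$ the function $f$ is a nonzero Vandermonde determinant.

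Conversely, every eigenvalue in sector $k$ comes from a solution of (9). Let $\mathcal B$ be the set of pairs $(\mu,E)$ arising from solutions. Some root has $|z_j|\le|\mu|$, so $Y$, and hence all roots, are bounded locally in $\mu$. Thus $\mathcal B$ is a proper image of an algebraic set, and so is algebraic in $\mathbb C^*\times\mathbb C$.

For large $|\mu|$, choose $N$ distinct solutions $\omega_j$ of $\omega^L=(-1)^{N-1}$. The implicit function theorem gives a Bethe solution with $z_j/\mu\to\omega_j$. The resulting eigenvectors tend to the Slater basis $\det[\omega_j^{x_i}]$, so they are complete. Hence $\mathcal B$ contains the part of the curve $\det(E-H(\mu)|_k)=0$ with $|\mu|$ large. This polynomial is monic in $E$, so each irreducible component has infinitely many such points and lies in $\mathcal B$.

We now set $\mu=1$. If $Y=0$, then all $z_j=1$ and $k=0$, so we may assume $Y\ne0$.

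To locate the roots we use the Schwarz-Christoffel map

$$\zeta(z)=\bar\rho\log(z/\bar\rho)+\rho\log((1-z)/\rho).\tag{10}$$

It takes the upper half-plane onto the strip $-\pi\rho<\mathrm{Im}\,\zeta<\pi\bar\rho$, cut along $(-\infty,0]$. Let $Z(\zeta)$ be its inverse, and set

$$\xi=Z-\bar\rho,\qquad \varkappa=\sqrt{2\chi},\qquad \psi(z)=1-z+\bar\rho\log z .$$

Differentiating, and expanding at the critical point $z=\bar\rho$, we find

$$\frac{d\psi}{d\zeta}=\rho-\xi,\qquad\frac{d\log Z}{d\zeta}=1-\frac\rho\xi,\qquad\xi=i\varkappa\zeta^{1/2}\big(1+O(\zeta^{1/2})\big).\tag{11}$$

The inequality of arithmetic and geometric means gives

$$e^{2\mathrm{Re}\,\zeta}\le\frac{|z|^2}{\bar\rho}+\frac{|1-z|^2}{\rho}=1+\frac{|\xi|^2}{\chi}.\tag{12}$$

The curve $Z(x)$, $x\ge0$, and its mirror image form a contour $\Gamma$ separating $z=1$, on its right, from $z=0$. With $S(\tau)=\sin\tau/\tau$ and $0\le\tau<\pi$, the curve is

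$$Z=\bar\rho\,\frac{S(\bar\rho\tau)}{S(\tau)}e^{i\rho\tau},\qquad e^x=\frac{S(\bar\rho\tau)^{\bar\rho}S(\rho\tau)^\rho}{S(\tau)} .$$

Define $\theta(x)=\arg Z(x)$ and $\alpha(x)=-\mathrm{Im}\,\psi(Z(x))=\mathrm{Im}\,Z-\bar\rho\theta$. Both increase, by (11). We have $\mathrm{Im}\,Z=\bar\rho\,\theta\,S(\bar\rho\tau)S(\rho\tau)/S(\tau)$ and $0<S\le1$, and therefore

$$\alpha(x)\le\bar\rho\,\theta(x)(e^x-1).\tag{13}$$

Also $\theta'\le Cx^{-1/2}$ and $\alpha'\le Cx^{1/2}e^x$, and for small $x$

$$\theta=(\varkappa/\bar\rho)\,x^{1/2}(1+O(x)),\qquad\alpha=\tfrac23\varkappa\,x^{3/2}(1+O(x)).\tag{14}$$

Given a solution of (9), write $Y=(-1)^{N-1}g_ce^v$, where $g_c=\bar\rho^{L-N}\rho^N$ and $|\mathrm{Im}\,v|\le\pi$. Put $a=\mathrm{Re}\,v$ and $\sigma=a/L$. All roots of $g=Y$ have $\mathrm{Re}\,\zeta=\sigma$. Some $|z_j|\le1$, so $\sigma\le\log4$.

Each root, or its conjugate, equals $Z((a+it)/L)$ for a real $t$. We set $s=+1$ in the first case and $s=-1$ in the second. Then $st\equiv\mathrm{Im}\,v+\pi$ modulo $2\pi$, and

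$$\log z+\rho\log(1-1/z)=\frac{v+\log g_c+2\pi iI}{L},\qquad2\pi I=s(t+\pi N)-\mathrm{Im}\,v .\tag{15}$$

The roots to the right of $\Gamma$ are those with $t<0$. They carry the $N$ labels $I=-(N-1)/2,\dots,(N-1)/2$, and we call them the *sea*. If $\mathrm{Im}\,v\in\pi\mathbb Z$, we assign labels and branches by a one-sided limit in $\mathrm{Im}\,v$. The identities for sums over roots pass to this limit, which also covers a double root.

Apply the argument principle to $1-Y/g$ on the right of $\Gamma$, and integrate by parts. For $f=\log z$ and $f=\psi$, both of which vanish at $z=1$, this gives

$$\sum_{\rm sea}f(z)=\frac1\pi\int_0^\infty\log(1+e^{v-Lx})\;d\,\mathrm{Im}f(Z(x)).\tag{16}$$

The Bethe solution is obtained from the sea by removing some roots, with $t<0$, and adding equally many, with $t>0$. We call all of these *defects*, and an unmarked $\sum$ runs over them. For each sign of $s$ and of $t$, the available values of $|t|$ have spacing $2\pi$.

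Now sum (15) over the solution. By (9), $\sum_j\log(1-1/z_j)\equiv v+\log g_c$ modulo $2\pi i$. The number of defects is even, so for some integer $m$

$$\sum_j\log z_j=\frac{iP}{L}+2\pi i\rho m,\qquad P=\sum s|t|,\qquad k\equiv\frac PL+2\pi\rho m .\tag{17}$$

Since $|\xi|\ge c|\mathrm{Im}\,\zeta|^{1/2}$, integrating (11) vertically gives $|\arg z|\le C((a_++|t|)/L)^{1/2}$, where $a_+=\max(a,0)$. The imaginary part of (16) for $f=\log z$ is at most $C((1+a_+)/L)^{1/2}$ in modulus. Consequently

$$|m|\le CL^{-1/2}\Big[(1+a_+)^{1/2}+\sum(a_++|t|)^{1/2}\Big].\tag{18}$$

The lower bound rests on two exact sum rules. For $a\ge0$, attach to each defect the numbers

$$A=\Big|\int_0^{t/L}\mathrm{Im}\,\xi\;dy\Big|,\qquad B=\Big|\int_0^{t/L}\frac{\rho\,\mathrm{Im}\,\xi}{|\xi|^2}\,dy\Big|,\qquad\xi=\xi(\sigma+iy).\tag{19}$$

By (11), $\mathrm{Re}\,\psi$ increases with $y$ and $\log|Z|$ decreases. Measured from $Z(\sigma)$, each defect thus adds $A$ to $\sum_j\mathrm{Re}\,\psi(z_j)$ and subtracts $B$ from $\sum_j\log|z_j|$. The last sum vanishes by (9). With $\Lambda(x)=\log|1+e^{v-Lx}|$, Eq. (16) yields

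$$\sum B=\frac1\pi\int_0^\infty\Lambda\,d\theta,\qquad\mathrm{Re}\,E=\sum A-\frac1\pi\int_0^\infty\Lambda\,d\alpha .\tag{20}$$

For $y=|t|/L$ and small $\sigma+y$, Eq. (11) gives

$$A\simeq\tfrac23\varkappa\,\mathrm{Im}(\sigma+iy)^{3/2},\qquad B\simeq(\varkappa/\bar\rho)\,\mathrm{Im}(\sigma+iy)^{1/2},\tag{21}$$

with relative error $O((\sigma+y)^{1/2})$. Away from the origin, $A/y$ and $B/y$ are positive and continuous on a compact set. Hence $A\asymp y(\sigma+y)^{1/2}$ and $B\asymp y(\sigma+y)^{-1/2}$ for all $0\le\sigma\le\log4$.

For $a<0$ the first rule in (20) holds with $B=|\log|z/\bar\rho||$. In that case $B\ge cy^{1/2}$. To see this, note that the two lobes of $\{\mathrm{Re}\,\zeta\le0\}$ lie on opposite sides of the circle $|z|=\bar\rho$. They meet it only at $\bar\rho$, and near that point $|\mathrm{Re}\,\xi|\ge c|\xi|$.

We first dispose of small $a$. Fix a large $K$ and suppose $a\le K$. The first rule gives $\sum B\le C_KL^{-1/2}$. A defect with $|t|\ge K$ has $B\ge c(|t|/L)^{1/2}$, and there are at most $CK$ other defects. Therefore $\sum|t|^{1/2}\le C_K$. By (17) and (18), $|P|\le C_K$ and $|m|\le C_KL^{-1/2}$. Thus $m=0$ unless $L$ is bounded, and in both cases $L\|k\|\le C_K$. Taking $n_0$ large excludes this possibility.

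Hence $a>K$. The function $\Lambda$ differs from $(a-Lx)_+$ by at most $-\log(1-e^{-|a-Lx|})$. Using the bounds on $\theta'$ and $\alpha'$, we get

$$\int\Lambda\,d\theta=\big(1+O(a^{-2})\big)L\int_0^\sigma\theta\,dx,\qquad\int\Lambda\,d\alpha=\big(1+O(a^{-2})\big)L\int_0^\sigma\alpha\,dx .\tag{22}$$

The sea term in the energy is negative, and we remove this difficulty by combining the two rules with the multiplier $D=\bar\rho(e^\sigma-1)$. Equation (12) shows that $D\rho/|\xi|^2\le1/2$, so $DB\le A/2$. Together with (13) and (22), this gives

$$\begin{aligned}\mathrm{Re}\,E&=\sum(A-DB)+\frac1\pi\int\Lambda\,(D\,d\theta-d\alpha)\\&\ge\frac12\sum A+\frac{L\bar\rho}\pi\int_0^\sigma\theta\,(e^\sigma-e^x)\,dx-Ca^{-2}L\sigma^{5/2}.\end{aligned}$$

For large $K$ we conclude that

$$\mathrm{Re}\,E\ge cL^{-3/2}W,\qquad W=a^{5/2}+\sum|t|(a+|t|)^{1/2}.\tag{23}$$

No assumption on the number or position of the defects has been made.

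Put $X=W^{2/5}\ge a$. At most $CX$ defects have $|t|\le X$, and they contribute $CX^{3/2}$ to the sum in (18). The others contribute at most $W/X=X^{3/2}$. Thus $|m|\le CL^{-1/2}W^{3/5}$, and

$$\mathrm{Re}\,E\ge cL^{-2/3}|m|^{5/3}.\tag{24}$$

We next extract the sharp coefficient. We may assume $\mathrm{Re}\,E\le c_*\sqrt\chi\,\pi^{5/4}L^{-1/4}$, since otherwise the term $m=0$ in (3) already proves the lower bound. Then (23) forces $a,|t|\le CL^{5/6}$, so (14) and (21) apply. For the given defects define

$$F(x)=\sum\mathrm{Im}(x+i|t|)^{3/2}-\frac2{5\pi}x^{5/2},\qquad x>0.\tag{25}$$

With $\kappa=\frac23\varkappa L^{-3/2}$ and $\vartheta=K^{-1}+L^{-1/12}$, the two sum rules become

$$F'(a)=O(\vartheta a^{3/2}),\qquad\mathrm{Re}\,E=\kappa\,[F(a)+O(\vartheta W)].\tag{26}$$

The function $F$ is concave, because $\mathrm{Im}(x+i|t|)^{-1/2}\le0$. Therefore, for every $x>0$,

$$F(a)\ge F(x)-C\vartheta(a^{5/2}+x^{5/2}).$$

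This replaces the unknown $a$ by a trial value. For $P\neq0$ we take $b=(2\pi|P|)^{1/2}$ and $x=b/\sqrt3$.

Let $f(t)=\mathrm{Im}(x+it)^{3/2}$. The ratio $f(t)/t$ increases with $t>0$. Indeed it equals $w+x/(2w)$, where $w=\mathrm{Re}(x+it)^{1/2}$ increases from $\sqrt x$.

The defects with $s=\mathrm{sgn}\,P$ have $\sum|t|\ge|P|$, and their values $|t|$ belong to two progressions of spacing $2\pi$. The sum of $f(|t|)-|t|f(b)/b$ over them is smallest when precisely the values below $b$ occur. Since $|P|=b^2/2\pi$, it follows that

$$\sum f(|t|)\ge\frac{f(b)}b|P|+\frac1\pi\int_0^b\Big[f(t)-\frac{f(b)}bt\Big]dt-Cb^{3/2}=\frac1\pi\int_0^bf\,dt-Cb^{3/2}.$$

Evaluating the integral, we find

$$F(x)\ge-\frac2{5\pi}\mathrm{Re}(x+ib)^{5/2}-Cb^{3/2}=e_0b^{5/2}-Cb^{3/2},\qquad e_0=\frac2{5\pi}\Big(\frac2{\sqrt3}\Big)^{3/2}.\tag{27}$$

Now $\kappa e_0b^{5/2}=c_*\sqrt\chi\,L^{-3/2}|P|^{5/4}$. The errors are absorbed using $b^{3/2}\le(a^{5/2}+b^{5/2})/K$ and (23). With (17) we obtain

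$$\mathrm{Re}\,E\ge(1-C\vartheta)\,c_*\sqrt\chi\,L^{-1/4}\|k-2\pi\rho m\|^{5/4},\tag{28}$$

which holds trivially for $P=0$. Choose $K$, and then $n_0$, so large that $C\vartheta\le\beta/2$. Averaging (24) and (28) with weights $\beta/2$ and $1-\beta/2$ proves the lower bound in (4).

For the upper bound we construct eigenvalues, now allowing $\mathrm{Im}\,v$ to be large. By (10), the map $z\mapsto z(1-1/z)^\rho$ takes $\{\mathrm{Re}\,\zeta>0\}$ conformally onto the exterior of a circle. For $\mathrm{Re}\,v>0$, the first equation in (15) therefore defines roots $z_I(v)$ that are analytic in $v$ and distinct for distinct $I$ modulo $L$. For $I=N/2+j$ we have $z_I=Z((v+2\pi ij)/L)$, as long as the argument lies in the strip.

Choose $N$ distinct labels with sum $n$. Summing (15) shows that any zero of

$$\Phi(v)=\sum_I\log z_I(v)-2\pi i(\rho m+n/L)\tag{29}$$

solves (9) with $k=2\pi(\rho m+n/L)$. It thus gives an eigenvalue, and $\mathrm{Re}\,E=\mathrm{Re}\sum_I\psi(z_I)$.

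The functions $\theta$ and $\alpha$ are analytic for $\mathrm{Re}\,x>0$, $|\mathrm{Im}\,x|<\pi\delta$. We continue (16) from real $v$ by integrating along the segment from $0$ to $v/L$ and then horizontally. On the segment we write the logarithm as $v-Lx+\log(1+e^{Lx-v})$. The part $v-Lx$ dominates, as in (22). For $1\ll|v|\ll L$, uniformly in closed subsectors of $\mathrm{Re}\,v>0$, this gives

$$\sum_{\rm sea}\log z=(1+o(1))\frac{2\varkappa\,v^{3/2}}{3\pi\bar\rho\sqrt L},\qquad\sum_{\rm sea}\psi=-(1+o(1))\frac{2\kappa}{5\pi}v^{5/2}.\tag{30}$$

Given $n\ge0$, let $r=\lfloor\sqrt n\rfloor$. Remove the labels $j=-\frac12,\dots,-(r-\frac12)$ and add $j=\frac12,\dots,r-\frac12$. Then raise the last one by $n-r^2\le2r$, so that the labels sum to $n$. Put

$$b=2\pi r,\qquad G=3\pi^2\varkappa\,m\sqrt L,\qquad R=b+|G|^{2/3},\qquad f_p(v)=(v+ib)^p+(v-ib)^p .$$

Suppose $1\ll R\ll L$, with $v/R$ in a compact subset of the right half-plane. By (11) the defect sums are Riemann sums. Their constant terms cancel, and the term $\rho\zeta$ in $\psi$ contributes no real part. Adding (30), we obtain

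$$\begin{aligned}\Phi(v)&=\frac{\varkappa}{3\pi\bar\rho\sqrt L}\big[f_{3/2}(v)-iG+o(R^{3/2})\big],\\ \mathrm{Re}\sum_I\psi(z_I)&=-\frac\kappa{5\pi}\big[\mathrm{Re}f_{5/2}(v)+o(R^{5/2})\big].\end{aligned}\tag{31}$$

The equation $f_{3/2}(v)=iG$ has exactly one solution $v_*$ with $\mathrm{Re}\,v_*>0$, and it is simple. Uniqueness and simplicity follow from $\mathrm{Re}f_{3/2}'>0$ on the half-plane. For $b=0$ the solution is $(iG/2)^{2/3}$. For $b>0$, $\mathrm{Re}f_{3/2}$ is negative on the imaginary axis and increases to infinity along horizontal lines. Its zero set is thus a graph. Along this graph $\mathrm{Im}f_{3/2}$ is injective and unbounded at both ends, so it takes every real value.

The solution $v_*$ is continuous and homogeneous in $(b,G)$. Hence $v_*/R$ stays in a compact set, and Rouché's theorem gives a zero of $\Phi$ at $v_*+o(R)$. Its damping rate is

$$\mathrm{Re}\,E=\kappa\,[e(b,G)+o(R^{5/2})],\qquad e(b,G)=-\mathrm{Re}f_{5/2}(v_*)/5\pi .$$

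For $G=0$ we have $v_*=b/\sqrt3$ and $e=e_0b^{5/2}$, in agreement with (27). Continuity and homogeneity then give, for large $R$ and small $R/L$,

$$\mathrm{Re}\,E\le\kappa\big[(1+\beta)e_0b^{5/2}+C_\beta|G|^{5/3}\big].\tag{32}$$

Choose $c_+$ so that $\kappa C_\beta|G|^{5/3}\le c_+L^{-2/3}|m|^{5/3}$, and let $m$ attain the minimum on the right of (4). Reversing $k$ and $m$ if necessary, write $k-2\pi\rho m\equiv2\pi n/L$ with $0\le n\le L/2$. Comparison with $m=0$ gives $|m|\le C_\beta L^{1/4}$, so $R\le C_\beta\sqrt L$. Moreover $R$ is large: either $m\ne0$ and $R\ge cL^{1/3}$, or $m=0$ and $2\pi n\ge n_0$. Thus (32) applies, and the proof of (4) is complete.

Equation (5) follows because some $|m|\le q$ attains the distance $d(k)$, at a cost $O(L^{-2/3})$, and no $m$ comes closer. For $\|k\|\ll L^{-1/3}$ every $m\neq0$ is more costly than $m=0$.

To derive (6), take $Q=L^{1/7}$, for which $L^{-2/3}Q^{5/3}=L^{-1/4}Q^{-5/4}=L^{-3/7}$. At any filling, some allowed $k$ lies at distance at least $c/Q$ from all the points $2\pi\rho m$ with $|m|\le Q$. This gives the lower bound. For badly approximable $\rho_0$ the points $2\pi\rho_0m$, $|m|\le Q$, are $O(1/Q)$-dense on the circle. Replacing $\rho_0$ by $\rho$ moves them by only $O(Q/L)$, which gives the upper bound.

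We finally construct the soliton. Move the single label $j=-\frac12$ to $j=n-\frac12$, and take $m=0$ and $k=2\pi n/L$. For $|v|\asymp n^{1/3}$, Eqs. (11) and (30) give

$$\Phi(v)=\frac{2\varkappa\,v^{3/2}}{3\pi\bar\rho\sqrt L}-\Delta+o(k^{1/2}),\qquad\Delta=ik-\log\big(Z(ik)/\bar\rho\big).$$

Here $|\Delta|\le Ck^{1/2}$. Also $\mathrm{Re}\,\Delta\asymp k^{1/2}$, since it is the quantity $B$ at $\sigma=0$. By Rouché's theorem, $\Phi$ has a zero with $|v|\asymp n^{1/3}$ and $|\arg v|\le\pi/3+o(1)$.

At this zero $E=\sum_I\psi(z_I)-i\bar\rho k$. The sea contributes $O(|v|^{5/2}L^{-3/2})$. By (11) the displaced root contributes

$$\int_0^{ik}(\rho-\xi)\,d\zeta+O(k^{1/2}|v|/L).$$

Both errors are $O(k^{5/6}L^{-2/3})$, and the integral equals $\psi(Z(ik))-\psi(\bar\rho)$. This proves (7) with $z_k=Z(ik)$. Expanding $\xi$ by (11) gives (8).

Several remarks place these results in context.

a) With the coupling factor retained, the kink pair of [4] has $|E|=\frac23\epsilon|k|^{3/2}$, in units where the equal-time covariance of $u$ is $\frac12\delta(x)$. Matching the variance $\chi$ and the current $\rho\bar\rho$ of the lattice gas sets this continuum coupling equal to $\sqrt{2\chi}$. The quasi-classical coefficient therefore agrees with (8).

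b) In the range of (5) around $k=0$, the soliton decays faster than the slowest mode by a factor of order $(kL)^{1/4}$. The slowest rate is attained, to leading order, by a block of about $\sqrt n$ adjacent particle-hole pairs. The dynamical exponent is unchanged, since $k^{5/4}L^{-1/4}$ has degree $3/2$ in $k$ and $1/L$.

c) The integer $m$ counts umklapp processes, which shift the whole sea and transfer momentum $2\pi\rho$. At half filling $\gamma(\pi)\asymp L^{-2/3}$, while $\gamma(\pi/2)\asymp L^{-1/4}$.

d) The proof uses the decoupling at $\epsilon=\pm1$. The results of [8] suggest that (4) holds for $0<|\epsilon|<1$ with an overall factor $|\epsilon|$, but we have not proved this. We have not treated the boundedly many sectors with $L\|k\|<n_0$. Where the umklapp term in (3) matters, we obtain the order of $\gamma$ but not its coefficient.

To summarize, we have established two facts about the totally asymmetric Burgers chain. First, the soliton dispersion law survives quantization as a branch of exact eigenvalues, given by (7) also at finite momentum. Second, the bottom of the spectrum at given momentum follows the different law (4). It has exponent $5/4$, vanishes in the thermodynamic limit for every $k$, and depends on the arithmetic of the filling.
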